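\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\hH}{\hat{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\smallskip}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\title{On Sharp Constants in Lipschitz Synthesis\\ for the Phase Retrieval Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(x)=(|\ip{x}{f_k}|)_{k=1}^m$ and $\beta(x)=(|\ip{x}{f_k}|^2)_{k=1}^m$ be the analysis maps of a phase retrievable frame. Balan and Zou proved that both have left inverses on all of $\R^m$ whose Lipschitz constants exceed the reciprocal lower Lipschitz constants by a factor of at most $4+3\sqrt2\approx 8.24$. We prove two results about this factor. First, for $\beta$ and the nuclear norm metric the factor is $1$, for every real or complex frame. Second, for $\alpha$ and the natural metric the factor is at most $\sqrt3$ over $\R$ and at most $(2+2/\sqrt3)^{1/2}\approx1.776$ over $\C$. The value $\sqrt3$ is optimal for real frames in every dimension $n\ge2$. For complex frames no factor below $1.655$ is possible. The upper bounds come from an exact computation, over both fields, of the Lipschitz extension constants for maps from Euclidean space into the quotient space.
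\end{abstract}

\section{Introduction}\label{sec1}

Let $H=\K^n$, where $\K$ is $\R$ or $\C$ and $n\ge2$. Write $\hH$ for the quotient of $H$ by the unimodular scalars. A vector and its class are denoted by the same letter. A frame $\mathcal F=\{f_1,\dots,f_m\}$ for $H$ gives two maps from $\hH$ to $\R^m$,
\[
\alpha(x)=\big(|\ip{x}{f_k}|\big)_{1\le k\le m},\qquad
\beta(x)=\big(|\ip{x}{f_k}|^2\big)_{1\le k\le m},
\]
and is called \emph{phase retrievable} when they are injective. The metrics adapted to $\alpha$ and to $\beta$ are, respectively,
\begin{align}
D_2(x,y)&=\min_{|a|=1}\norm{x-ay}=\sqrt{\norm x^2+\norm y^2-2|\ip xy|},\label{eq:D2}\\
d_1(x,y)&=\norm{xx^*-yy^*}_1=\sqrt{(\norm x^2+\norm y^2)^2-4|\ip xy|^2}.\label{eq:d1}
\end{align}
For a phase retrievable frame the optimal lower bounds
\begin{equation}\label{eq:A0}
A_0=\inf_{x\ne y}\frac{\norm{\alpha(x)-\alpha(y)}^2}{D_2(x,y)^2},\qquad
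a_0=\inf_{x\ne y}\frac{\norm{\beta(x)-\beta(y)}^2}{d_1(x,y)^2}
\end{equation}
are positive (see \cite{BW15,BZ16}). The inverses of $\alpha$ and $\beta$ therefore have Lipschitz constants $1/\sqrt{A_0}$ and $1/\sqrt{a_0}$ on the ranges of these maps. Noisy measurements lie outside those ranges. The \emph{Lipschitz synthesis} problem asks for left inverses $\omega$ of $\alpha$ and $\psi$ of $\beta$ that are defined on all of $\R^m$ and have Lipschitz constants as small as possible.

Balan and Zou obtained $\Lip(\psi)\le 12/\sqrt{a_0}$ in \cite{BZ15}. The main theorem of \cite{BZ16} gives
\[
\Lip(\omega)\le\frac{4+3\sqrt2}{\sqrt{A_0}},\qquad \Lip(\psi)\le\frac{4+3\sqrt2}{\sqrt{a_0}},
\]
and that paper judges a lossless extension to be unlikely. Later work has studied the analysis constants (see \cite{AAFG,BD22,PHH,XXX}), but we know of no later reduction of the factor $4+3\sqrt2$. In the other direction, Logaritsch and Marchese \cite{LM14} showed that extending a two-valued map of the plane can cost a factor $\sqrt{3/2}$. This is related to our problem through Remark \ref{rem:almgren}.

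Here we construct left inverses with
\[
\Lip(\psi)=\frac1{\sqrt{a_0}},\qquad \Lip(\omega)\le\frac{C_\K}{\sqrt{A_0}},\qquad
C_\R=\sqrt3,\quad C_\C=\sqrt{2+\frac2{\sqrt3}}.
\]
The first constant is the smallest possible for each individual frame. The constant $C_\R$ is the smallest one valid for all real frames of a given dimension. The constant $C_\C$ is the exact extension constant of $(\hH,D_2)$ in the complex case. We do not determine the smallest constant valid for all complex \emph{frames}; we show that it lies between $1.655$ and $C_\C<1.777$.

The method of \cite{BZ15,BZ16} embeds $\hH$ in the self-adjoint matrices, extends by Kirszbraun's theorem, and retracts using the top eigenvector and the spectral gap. We keep these three ingredients. The new step is to compare the squared metric with a \emph{difference} of two squared Euclidean distances. The subtracted part is treated as an extra input variable in Kirszbraun's theorem, and is then removed by a fixed point argument.

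Section \ref{sec2} fixes notations and states the two tools just described. Section \ref{sec3} states the main results and the extremal examples. All proofs are in Section \ref{sec4}. Numbered statements of \cite{BZ16} are cited from its arXiv version.

\section{Notations and Quadratic Inequalities}\label{sec2}

We write $\norm\cdot_q$ for the $\ell^q$ norm of a vector and for the Schatten norm of an operator, and $\norm\cdot=\norm\cdot_2$. The space $\Sym(H)$ of self-adjoint operators is Euclidean under $\norm\cdot$. For $1\le q\le\infty$ put
\[
D_q(x,y)=\min_{|a|=1}\norm{x-ay}_q,\qquad d_q(x,y)=\norm{xx^*-yy^*}_q .
\]
H\"older's inequality, together with $\operatorname{rank}(xx^*-yy^*)\le2$, gives
\begin{equation}\label{eq:compare}
D_q\le\max(1,n^{\frac1q-\frac12})\,D_2,\qquad d_q\le d_1\le2^{1-\frac1q}d_q .
\end{equation}

For a metric $\rho$ on $\hH$, the \emph{extension constant} $\ext(\hH,\rho)$ is the infimum of all $L$ with the following property: for every $m$ and every nonempty $M\subset\R^m$, each Lipschitz map $g:M\to(\hH,\rho)$ has an extension $G$ to $\R^m$ with $\Lip(G)\le L\Lip(g)$. Kirszbraun's theorem \cite{Kir} says that $L=1$ works when the target is a Euclidean space.

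We use two lifts of $\hH$, both sending $0$ to $0$:
\[
\Phi(x)=\frac{xx^*}{\norm x}\in\Sym(H),\qquad
\Psi(x)=\frac{xx^*\otimes xx^*}{\norm x^3}\in\Sym(H\otimes H).
\]
The first is the embedding $\kappa_\alpha$ of \cite{BZ16}. The following constants depend only on the field.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
\K&\phi&\gamma_0&\gamma_1&\gamma_2&\mu&C_\K^{-2}\\\hline
\R&\frac12&\frac29&\frac{11}9&\frac49&\frac38&\frac13\\
\C&\frac1{\sqrt3}&\frac14&\frac{3\sqrt3-3}2&\frac{6\sqrt3-9}4&\frac13&\frac{3-\sqrt3}4
\end{array}
\]
Here $\mu$ is the mean of $|u_1|^4$ over the unit sphere of $\K^2$. Substitution shows that in both rows $\gamma_0+\gamma_1-\gamma_2=1$ and
\begin{equation}\label{eq:rel}
2(1-\mu)\gamma_2+2C_\K^{-2}=\gamma_1,\qquad
2\gamma_2+\tfrac12C_\K^{-2}\le\gamma_1,\qquad
6\mu\gamma_2\le\tfrac94\gamma_2<\gamma_1 .
\end{equation}

\begin{proposition}\label{prop:quad}
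For all $x,y\in H$,
\begin{align}
\gamma_1\norm{\Phi(x)-\Phi(y)}^2-\gamma_2\norm{\Psi(x)-\Psi(y)}^2&\le D_2(x,y)^2,\label{eq:quadD}\\
2\norm{xx^*-yy^*}^2-(\norm x^2-\norm y^2)^2&=d_1(x,y)^2.\label{eq:quadd}
\end{align}
\end{proposition}

\begin{remark}
The scalar inequality behind \eqref{eq:quadD} is the one used by Der\k{e}gowska and Lewandowska \cite{DL}, following Bukh and Cox \cite{BC}, to bound projection constants. In fact $C_\K^{-2}=1-\lambda_\K(2)/2$, where $\lambda_\R(2)=4/3$ and $\lambda_\C(2)=(1+\sqrt3)/2$ are the maximal absolute projection constants of two-dimensional spaces.
\end{remark}

Inequalities with a negative term, such as \eqref{eq:quadD}, can be preserved under extension. The next statement is a simple variant of Kirszbraun's theorem. For the classical connection between that theorem and indefinite quadratic forms, see Minty \cite{Minty}.

\begin{proposition}\label{prop:ext}
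Let $V,W$ be Euclidean spaces and let $\Sigma:V\to W$ satisfy $\Lip(\Sigma)<1$. Let $M\subset\R^m$ and $L>0$, and suppose that $u:M\to V$ satisfies
\begin{equation}\label{eq:indef}
\norm{u(c)-u(c')}^2-\norm{\Sigma(u(c))-\Sigma(u(c'))}^2\le L^2\norm{c-c'}^2
\end{equation}
for all $c,c'\in M$. Then $u$ has an extension $U:\R^m\to V$ satisfying \eqref{eq:indef} for all $c,c'\in\R^m$.
\end{proposition}

\section{Optimal Extension of the Inverse Map}\label{sec3}

We begin with the extension constants. They do not depend on the dimension.

\begin{theorem}\label{thm:ext}
For $H=\K^n$ with $n\ge2$, and for $1\le q\le\infty$,
\[
\ext(\hH,D_2)=C_\K,\qquad \ext(\hH,d_q)=2^{1-\frac1q}.
\]
Both infima are attained. In particular, Lipschitz maps from subsets of $\R^m$ into $(\hH,d_1)$ extend with the same Lipschitz constant.
\end{theorem}

Our main result follows. In it, $\Lip(\omega)_{p,q}$ is the Lipschitz constant from $(\R^m,\norm\cdot_p)$ to $(\hH,D_q)$, and $\Lip(\psi)_{p,q}$ is the one from $(\R^m,\norm\cdot_p)$ to $(\hH,d_q)$.

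\begin{theorem}\label{thm:main}
Let $\mathcal F$ be a phase retrievable frame of $m$ vectors for $H=\K^n$, with $A_0,a_0$ as in \eqref{eq:A0}.
\begin{enumerate}
\item There is a map $\omega:\R^m\to\hH$ with $\omega\circ\alpha=\mathrm{id}$ and
\[
D_2(\omega(c),\omega(c'))\le\frac{C_\K}{\sqrt{A_0}}\norm{c-c'}\qquad(c,c'\in\R^m).
\]
For all $1\le p,q\le\infty$ it satisfies
\[
\Lip(\omega)_{p,q}\le\frac{C_\K}{\sqrt{A_0}}\max(1,n^{\frac1q-\frac12})\max(1,m^{\frac12-\frac1p}).
\]
\item There is a map $\psi:\R^m\to\hH$ with $\psi\circ\beta=\mathrm{id}$ and
\[
d_1(\psi(c),\psi(c'))\le\frac1{\sqrt{a_0}}\norm{c-c'}\qquad(c,c'\in\R^m).
\]
No left inverse of $\beta$ satisfies this with a smaller constant. For all $1\le p,q\le\infty$,
\[
\Lip(\psi)_{p,q}\le\frac1{\sqrt{a_0}}\max(1,m^{\frac12-\frac1p}).
\]
\end{enumerate}
Conversely:
\begin{enumerate}\setcounter{enumi}{2}
\item For every $n\ge2$ and $\varepsilon>0$ there is a phase retrievable frame for $\R^n$ such that every left inverse $\omega:\R^m\to\hH$ of $\alpha$ has $\Lip(\omega)_{2,2}\ge(\sqrt3-\varepsilon)/\sqrt{A_0}$. For $n=2$ one can take $\varepsilon=0$.
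\item There is a phase retrievable frame for $\C^2$ such that every left inverse $\omega:\R^m\to\hH$ of $\alpha$ has $\Lip(\omega)_{2,2}>1.655/\sqrt{A_0}$.
\end{enumerate}
\end{theorem}

The upper bounds rest on four spectral maps. Let $n\ge3$, and let $T\in\Sym(H)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and orthonormal eigenvectors $e_1,\dots,e_n$. For a two-dimensional subspace $E\subset H$, let $\Omega_E$ be the mean of $\Psi$ over the unit sphere of $E$. With $E=\operatorname{span}(e_1,e_2)$, define
\begin{align*}
R(T)&=(\lambda_1-\lambda_2)e_1\in\hH,& S(T)&=(\lambda_1-\lambda_2)\Psi(e_1)+2(\lambda_2-\lambda_3)\Omega_E,\\
\pi(T)&=(\lambda_1-\lambda_2)e_1e_1^*,& \sigma(T)&=\lambda_1+\lambda_2 .
\end{align*}
The map $\pi$ is the retraction of Balan and Zou. It is paired here with $\sigma$, and $R$ is paired with $S$.

\begin{lemma}\label{lem:spec}
These maps are well defined. For all $x\in H$,
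\[
R(\Phi(x))=x,\quad S(\Phi(x))=\Psi(x),\quad \pi(xx^*)=xx^*,\quad \sigma(xx^*)=\norm x^2 .
\]
For all $T,T'\in\Sym(H)$,
\begin{align}
\norm{S(T)-S(T')}^2&\le\tfrac94\norm{T-T'}^2,\label{eq:S}\\
C_\K^{-2}D_2(R(T),R(T'))^2+\gamma_2\norm{S(T)-S(T')}^2&\le\gamma_1\norm{T-T'}^2,\label{eq:RS}\\
\norm{\pi(T)-\pi(T')}_1^2+|\sigma(T)-\sigma(T')|^2&\le2\norm{T-T'}^2.\label{eq:pisigma}
\end{align}
\end{lemma}

The lower bounds come from $H=\K^2$. Let $\ell=2$ if $\K=\R$ and $\ell=3$ if $\K=\C$. Let $Z_1,\dots,Z_\ell$ be the Pauli matrices, using only the two real ones when $\K=\R$. The formula $xx^*=\frac12\big(\norm x^2I+\sum_jb_j(x)Z_j\big)$ defines the Bloch map $b:\hH\to\R^\ell$. It is a homeomorphism, and
\begin{equation}\label{eq:bloch}
\norm{b(x)}=\norm x^2,\qquad 2|\ip xy|^2=\norm x^2\norm y^2+\ip{b(x)}{b(y)}.
\end{equation}
For a unit vector $v\in\R^\ell$ write $x_v=b^{-1}(v)$. Let $v_1,\dots,v_{\ell+1}\in\R^\ell$ be the unit vertices of a regular simplex centered at $0$. Then
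\begin{equation}\label{eq:simplex}
\sum_kv_k=0,\qquad\sum_k\ip v{v_k}^2=\frac{\ell+1}\ell\norm v^2\quad(v\in\R^\ell).
\end{equation}

\begin{example}\label{ex:simplex}
Let $f_k=x_{v_k}$ for $1\le k\le m=\ell+1$. This is the Mercedes--Benz frame in $\R^2$, or the tetrahedral frame in $\C^2$. Every left inverse $\omega:\R^m\to\hH$ of $\alpha$ satisfies
\[
\begin{array}{lll}
\Lip(\omega)_{2,2}\ge\sqrt6,&\text{while }A_0\ge\frac12,&\text{if }\K=\R,\\[1mm]
\Lip(\omega)_{2,2}\ge1+\sqrt3,&\text{while }A_0\ge2-2\sqrt{2/3},&\text{if }\K=\C .
\end{array}
\]
\end{example}

\begin{example}\label{ex:eight}
Let $H=\C^2$. Define a map $g$ from eight points of $\R^3$ to $(\hH,D_2)$ by
\[
g(v_k)=x_{v_k},\qquad g(-\tfrac54v_k)=\sqrt{3/5}\;x_{-v_k}\qquad(1\le k\le4).
\]
Then $\Lip(g)=1/C_\C$, and every extension $G$ of $g$ to $\R^3$ has $\Lip(G)\ge1$.
\end{example}

Both examples use a topological obstruction, in the spirit of Katz's work on the filling radius of projective spaces \cite{Katz}.

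\begin{remark}
The case $q=1$ of Theorem \ref{thm:ext} has a geometric explanation, which our proof does not use. By \eqref{eq:d1}, $(\hH,d_1)$ is the Euclidean cone, with radial coordinate $\norm x^2$, over the projective space in which the distance between two lines is twice their angle. That projective space is CAT(1), so the cone is CAT(0) by Berestovskii's theorem \cite[II.3.14]{BH}. The extension theorem of Lang and Schroeder \cite{LS} then applies.
\end{remark}

\begin{remark}
Our results conflict with \cite{BZ16} at two points.
\begin{enumerate}
\item Example 3.9 there asserts that the closed $d_1$-balls of radius $2$ around $(1,0)$ and $(0,\sqrt3)$ are disjoint, which would rule out lossless extension. Both balls contain $(0,1)$. The expressions used there for $d_1$ are those of $d_1^2$.
\item For $q<2$, the bound on $\Lip(\omega)_{p,q}$ printed in Theorem 3.3 there contains no power of $n$. Such a power is necessary. Comparing $x=(1,\dots,1)$ with $0$ gives $\Lip(\omega)_{2,q}\ge n^{1/q-1/2}/\sqrt B$, where $B$ is the upper frame bound. Large Gaussian frames have $B/A_0$ bounded independently of $n$ \cite{XXX}.
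\end{enumerate}
\end{remark}

\begin{remark}\label{rem:almgren}
Almgren's space of unordered pairs in $\R^n$ is isometric to the $\ell^2$ product $\R^n\times(\hH,D_2)$ with $H=\R^n$, through $\{a,a'\}\mapsto(a+a',a-a')/\sqrt2$. For $n\ge2$ its extension constant is exactly $\sqrt3$; compare the lower bound $\sqrt{3/2}$ in \cite{LM14}. The lower bound follows from Theorem \ref{thm:ext} by projecting onto the second factor. For the upper bound, repeat the proof of that theorem with $V$ replaced by $\R^n\oplus V$ and with $\Sigma(a,T)=S(T)$.
\end{remark}

\section{Proofs of results}\label{sec4}

\subsection{Proofs for Section \ref{sec2}}

\pf{Proposition \ref{prop:quad}}
In both rows of the table,
\[
\gamma_2=\frac1{2\phi(1+\phi)^2},\qquad\gamma_1=(1+2\phi+3\phi^2)\gamma_2,\qquad\gamma_0=\phi^2(1+2\phi)\gamma_2 .
\]
Expanding the product therefore gives, for $0\le t\le1$,
\[
\gamma_0+\gamma_1t^2-\gamma_2t^4-t=\gamma_2(t-\phi)^2(1-t)(t+1+2\phi)\ge0 .
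\]
Put $r=\norm x$ and $s=\norm y$, and choose $t\in[0,1]$ with $|\ip xy|=rst$. Then $\ip{\Phi(x)}{\Phi(y)}=rst^2$ and $\ip{\Psi(x)}{\Psi(y)}=rst^4$. Since $\gamma_0+\gamma_1-\gamma_2=1$,
\begin{align*}
D_2(x,y)^2&\ge r^2+s^2-2rs(\gamma_0+\gamma_1t^2-\gamma_2t^4)\\
&=\gamma_0(r-s)^2+\gamma_1\norm{\Phi(x)-\Phi(y)}^2-\gamma_2\norm{\Psi(x)-\Psi(y)}^2 .
\end{align*}
This implies \eqref{eq:quadD}. Identity \eqref{eq:quadd} follows from \eqref{eq:d1} and $\norm{xx^*-yy^*}^2=r^4+s^4-2|\ip xy|^2$.
\QED

\pf{Proposition \ref{prop:ext}}
By \eqref{eq:indef}, the assignment $(Lc,\Sigma(u(c)))\mapsto u(c)$, for $c\in M$, is $1$-Lipschitz on a subset of $\R^m\oplus W$. Kirszbraun's theorem extends it to a $1$-Lipschitz map $F:\R^m\oplus W\to V$.

For each $c\in\R^m$, the map $v\mapsto F(Lc,\Sigma(v))$ is a strict contraction of $V$. Let $U(c)$ be its unique fixed point. If $c\in M$, then $u(c)$ is a fixed point, so $U(c)=u(c)$. Finally, since $U(c)=F(Lc,\Sigma(U(c)))$ and $F$ is $1$-Lipschitz,
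\[
\norm{U(c)-U(c')}^2\le L^2\norm{c-c'}^2+\norm{\Sigma(U(c))-\Sigma(U(c'))}^2 .
\]
\QED

\subsection{Proofs for Section \ref{sec3}}

\pf{Lemma \ref{lem:spec}}
The line $\K e_1$ is determined by $T$, and depends continuously on $T$, wherever $\lambda_1>\lambda_2$. The same holds for the plane $E$ wherever $\lambda_2>\lambda_3$. At the remaining points the corresponding coefficient vanishes and the other factor stays bounded. So all four maps are well defined and continuous. The four identities hold because $\lambda_2=\lambda_3=0$ for $\Phi(x)$ and for $xx^*$.

\emph{Step 1: reduction to derivatives.} By continuity we may assume that $T$ has simple spectrum. The discriminant of the characteristic polynomial is then a nonzero polynomial along the segment from $T$ to $T'$. Hence the spectrum is simple at all but finitely many points of the segment.

The left sides of \eqref{eq:S}--\eqref{eq:pisigma} are squared distances in metric spaces. By continuity and the triangle inequality, it suffices to bound the corresponding speeds at points with simple spectrum.

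Fix such a point, call it $T$ again, and let $h$ be the velocity. Put $h_{ij}=e_i^*he_j$ and
\[
\xi=\frac{h_{11}-h_{22}}{\sqrt2},\qquad\eta=\frac{h_{11}+h_{22}-2h_{33}}{\sqrt6},\qquad w^2=2\sum_{i<j}|h_{ij}|^2 .
\]
The linear forms $\xi$ and $\eta$ are orthonormal, so $\xi^2+\eta^2+w^2\le\norm h^2$. Choose the unit eigenvector $e_1$ smoothly along the segment, with $\dot e_1\perp e_1$. First order perturbation theory gives $\dot\lambda_j=h_{jj}$ and
\begin{equation}\label{eq:y}
y:=(\lambda_1-\lambda_2)\dot e_1=\sum_{j\ge2}\frac{\lambda_1-\lambda_2}{\lambda_1-\lambda_j}\,h_{j1}e_j,\qquad\text{so}\quad\norm y^2\le\tfrac12w^2 .
\end{equation}

\emph{Step 2: the maps $\pi$, $\sigma$ and $R$.} We have $\dot\pi=(h_{11}-h_{22})e_1e_1^*+ye_1^*+e_1y^*$ with $y\perp e_1$. The nuclear norm of this operator is $\big((h_{11}-h_{22})^2+4\norm y^2\big)^{1/2}$. Also $\dot\sigma=h_{11}+h_{22}$. Therefore
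\[
\norm{\dot\pi}_1^2+\dot\sigma^2\le2h_{11}^2+2h_{22}^2+2w^2\le2\norm h^2,
\]
which proves \eqref{eq:pisigma}.

The vector $z=(\lambda_1-\lambda_2)e_1$ represents $R(T)$, so $\norm{\dot z}$ bounds the $D_2$-speed of $R$. By \eqref{eq:y},
\begin{equation}\label{eq:zdot}
\norm{\dot z}^2=(h_{11}-h_{22})^2+\norm y^2\le2\xi^2+\tfrac12w^2 .
\end{equation}

\emph{Step 3: splitting the derivative of $S$.} The map $S$ is smooth near $T$; write $dS$ for its differential at $T$. Decompose $h=h^0+\sum_{i<j}h^{ij}$, where
\[
h^0=\sum_jh_{jj}e_je_j^*,\qquad h^{ij}=h_{ij}e_ie_j^*+h_{ji}e_je_i^* .
\]
We claim that the images of these pieces under $dS$ are mutually orthogonal.

For every unitary $Q$ we have $S(QTQ^*)=(Q\otimes Q)S(T)(Q\otimes Q)^*$. Take $Q=\sum_j\epsilon_je_je_j^*$ with signs $\epsilon_j=\pm1$. Conjugation by $Q$ fixes $T$ and $h^0$, and multiplies $h^{ij}$ by $\epsilon_i\epsilon_j$. Hence conjugation by $Q\otimes Q$, which is an isometry, fixes $dS(h^0)$ and multiplies $dS(h^{ij})$ by $\epsilon_i\epsilon_j$. Given any two of the pieces, some choice of signs fixes one and negates the other. The claim follows.

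\emph{Step 4: the diagonal piece.} Let $P_E$ be the orthogonal projection onto $E$. For unit vectors $e,e'$,
\begin{equation}\label{eq:inner}
\ip{\Psi(e)}{\Psi(e')}=|\ip e{e'}|^4,\qquad\ip{\Psi(e)}{\Omega_E}=\mu\norm{P_Ee}^4 .
\end{equation}
In particular $\norm{\Omega_E}^2=\ip{\Psi(e_1)}{\Omega_E}=\mu$. So $\Psi(e_1)-\Omega_E$ is orthogonal to $\Omega_E$ and has squared norm $1-\mu$. In the direction $h^0$ the eigenvectors do not move, and
\[
dS(h^0)=(h_{11}-h_{22})(\Psi(e_1)-\Omega_E)+(h_{11}+h_{22}-2h_{33})\Omega_E .
\]
Thus $\norm{dS(h^0)}^2=2(1-\mu)\xi^2+6\mu\eta^2$.

\emph{Step 5: the off-diagonal pieces.} Fix $i<j$. The operator
\[
K=\frac{h_{ji}e_je_i^*-h_{ij}e_ie_j^*}{\lambda_i-\lambda_j}
\]
is skew-adjoint and satisfies $KT-TK=h^{ij}$. So $h^{ij}$ is the initial velocity of the curve $e^{\tau K}Te^{-\tau K}$. Along this curve the eigenvalues are constant, while $e_i$ and $e_j$ rotate in their span with angular speed $\nu=|h_{ij}|/(\lambda_i-\lambda_j)$. Let $\vartheta=\nu\tau$ be the angle of rotation.

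The tensor $\Psi(e_1)$ moves only if $i=1$. In that case its squared displacement is $2-2\cos^4\vartheta$ by \eqref{eq:inner}, so its speed is $2\nu$.

The tensor $\Omega_E$ moves only if $i\le2<j$. In that case a unit vector $u\in E$ is sent to a vector whose projection onto $E$ has squared norm $1-|\ip u{e_i}|^2\sin^2\vartheta$. Over the unit sphere of $E$, the means of $|\ip u{e_i}|^2$ and $|\ip u{e_i}|^4$ are $\frac12$ and $\mu$. By \eqref{eq:inner}, the squared displacement of $\Omega_E$ is therefore
\[
2\mu-2\mu(1-\sin^2\vartheta+\mu\sin^4\vartheta)=2\mu(\sin^2\vartheta-\mu\sin^4\vartheta).
\]
Its speed is $\sqrt{2\mu}\,\nu\le\nu$.

By the triangle inequality,
\[
\norm{dS(h^{ij})}\le
\begin{cases}
2(\lambda_1-\lambda_2)\nu,&i=1,\ j=2,\\
2(\lambda_1-\lambda_3)\nu,&i=1,\ j\ge3,\\
2(\lambda_2-\lambda_3)\nu,&i=2,\ j\ge3,\\
0,&i\ge3 .
\end{cases}
\]
In every case $\norm{dS(h^{ij})}\le2|h_{ij}|$.

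\emph{Step 6: conclusion.} Steps 3--5 give
\[
\norm{\dot S}^2\le2(1-\mu)\xi^2+6\mu\eta^2+2w^2\le\tfrac94\norm h^2,
\]
which proves \eqref{eq:S}. Combining the first inequality with \eqref{eq:zdot} and \eqref{eq:rel}, we get
\begin{align*}
C_\K^{-2}\norm{\dot z}^2+\gamma_2\norm{\dot S}^2
&\le\big(2C_\K^{-2}+2(1-\mu)\gamma_2\big)\xi^2+6\mu\gamma_2\eta^2+\big(\tfrac12C_\K^{-2}+2\gamma_2\big)w^2\\
&\le\gamma_1\norm h^2 .
\end{align*}
This proves \eqref{eq:RS}.
\QED

The lower bounds use the following consequence of Brouwer's theorem, for $H=\K^2$.

\medskip
\noindent(B) \emph{Let $G$ be a continuous map from the closed ball of radius $r$ about $0$ in $\R^\ell$ to $\hH\setminus\{0\}$. Then there is a unit vector $v$ such that $G(rv)$ is a nonzero multiple of $x_{-v}$.}
\medskip

\noindent To see this, take $rv$ to be a fixed point of $p\mapsto-r\,b(G(p))/\norm{b(G(p))}$.

\pf{Example \ref{ex:simplex}}
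By \eqref{eq:bloch} and \eqref{eq:simplex}, $\alpha(x)_k^2=\frac12(\norm x^2+\ip{b(x)}{v_k})$ and $\norm{\alpha(x)}^2=\frac m2\norm x^2$.

\emph{The bound on $A_0$.} By \cite[Theorem 1.1]{AAFG}, the infimum defining $A_0$ may be restricted to orthogonal pairs $x,y$. For such a pair there is a unit vector $v$ with $b(x)=\norm x^2v$ and $b(y)=-\norm y^2v$. Put $s=\sum_k(1-\ip v{v_k}^2)^{1/2}$. Then
\[
\norm{\alpha(x)-\alpha(y)}^2=\tfrac m2(\norm x^2+\norm y^2)-s\norm x\norm y\ge\tfrac{m-s}2D_2(x,y)^2 .
\]
For $m=4$, Cauchy--Schwarz and \eqref{eq:simplex} give $s\le4\sqrt{2/3}$. For $m=3$ we have $s=\sum_k|\ip{v^\perp}{v_k}|$, where $v^\perp$ is a unit normal to $v$. The three numbers $\ip{v^\perp}{v_k}$ lie in $[-1,1]$ and sum to zero, so $s\le2$. This gives the stated bounds on $A_0$, and shows that both frames are phase retrievable.

\emph{The range of $\alpha$.} Each $a\in\R^m$ with nonnegative entries can be written uniquely as $a_k^2=\frac12(r+\ip v{v_k})$, with $r\ge0$ and $v\in\R^\ell$. By \eqref{eq:simplex},
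\[
\Delta(a):=\ell\sum_ka_k^4-\norm a^4=\tfrac m4(\norm v^2-r^2).
\]
Hence the range of $\alpha$ is the zero set of $\Delta$ in the nonnegative orthant.

\emph{The bound on $\omega$.} We may assume that $\omega$ is Lipschitz. For $\norm v\le1$ let $c(v)$ be the nonnegative vector with $c(v)_k^2=\frac12(1+\ip v{v_k})$. On the unit sphere we have $\omega(c(v))=x_v$, which is not a multiple of $x_{-v}$. By (B), some $c=c(v)$ satisfies $\omega(c)=0$. Note that $c\ne0$ and $\Delta(c)\le0$.

Say that the first entry of $c$ is the largest, so that $c_1/\norm c\ge1/\sqrt m$. Move along the great circle from $c/\norm c$ towards $(1,0,\dots,0)$. This path stays in the orthant. After an angle of at most
\[
\vartheta_m=\arccos\sqrt{1/m}-\arccos\sqrt{2/m}
\]
we reach a unit vector $a$ with $a_1^2\ge2/m$. Cauchy--Schwarz on its other $\ell$ entries gives
\[
\Delta(a)\ge\ell a_1^4+(1-a_1^2)^2-1=a_1^2(ma_1^2-2)\ge0 .
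\]
By the intermediate value theorem, the range of $\alpha$ contains a ray that makes an angle $\vartheta\le\vartheta_m$ with $c$. Choose $\alpha(x)$ on this ray with $\alpha(x)-c\perp c$. Then $x\ne0$, and
\[
\norm x=D_2(\omega(\alpha(x)),\omega(c))\le\Lip(\omega)\norm{\alpha(x)-c}=\Lip(\omega)\sqrt{m/2}\,\norm x\sin\vartheta .
\]
So $\Lip(\omega)\ge\sqrt{2/m}/\sin\vartheta_m$. Finally, $\sin\vartheta_3=\frac13$ and $\sin\vartheta_4=\frac{\sqrt3-1}{2\sqrt2}$. These give $\sqrt6$ and $1+\sqrt3$.
\QED

\pf{Example \ref{ex:eight}}
By \eqref{eq:bloch}, the quotients $D_2(g(p),g(p'))^2/\norm{p-p'}^2$ are as follows, where $j\ne k$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
p,\,p'&v_j,\,v_k&-\frac54v_j,\,-\frac54v_k&v_k,\,-\frac54v_k&v_j,\,-\frac54v_k\\\hline
\text{quotient}&\frac{3-\sqrt3}4&\frac{48}{125}\cdot\frac{3-\sqrt3}4&\frac{128}{405}&\frac{48}{83}\big(\frac85-2\sqrt{2/5}\big)
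\end{array}
\]
The first equals $C_\C^{-2}=0.3169\ldots$, the third is $0.3160\ldots$, and the other two are less than $0.2$. Hence $\Lip(g)=1/C_\C$.

Suppose that an extension $G$ has $\Lip(G)<1$, and let $\norm p\le\frac23$. The tetrahedron with vertices $v_k$ has inradius $\frac13$, so $\ip p{v_k}\ge\norm p/3$ for some $k$. Then
\[
\norm{p-v_k}^2\le1+\norm p^2-\tfrac23\norm p\le1 .
\]
It follows that $D_2(G(p),x_{v_k})<1$, and so $G(p)\ne0$.

By (B), there is a unit vector $v$ such that $G(\frac23v)$ is a multiple of $x_{-v}$. By \eqref{eq:bloch}, for a unit vector $v'$ and $s>0$, the squared distance from $s\,x_{v'}$ to the line $\C x_{-v}$ is $s^2(1+\ip v{v'})/2$. Put $t_k=\ip v{v_k}$. Comparing $\frac23v$ with each of the eight points gives
\[
\tfrac12(1+t_k)\le\tfrac{13}9-\tfrac43t_k,\qquad\tfrac3{10}(1-t_k)\le\tfrac{289}{144}+\tfrac53t_k .
\]
Thus $-\frac{1229}{1416}\le t_k\le\frac{17}{33}$, and in particular $t_k\in[-0.87,\,0.52]$.

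At a vertex of the polytope $\{t\in[-0.87,\,0.52]^4:\sum_kt_k=0\}$, at least three coordinates are endpoints of the interval. So the vertices are the permutations of $(0.52,\,0.52,\,-0.87,\,-0.17)$. By convexity, $\sum_kt_k^2\le1.3266<\frac43$. This contradicts \eqref{eq:simplex}.
\QED

\pf{Theorem \ref{thm:ext}}
The orthogonal projection $\K^{n+1}\to\K^n$ induces a retraction of the quotient spaces that is $1$-Lipschitz for $D_2$ and for every $d_q$. It therefore suffices to construct extensions for $n\ge3$ and to prove the lower bounds for $n=2$. Constant maps extend trivially, and by dilating $M$ we may assume that $\Lip(g)=1$.

\emph{Extension for $D_2$.} Let $V=\Sym(H)$ with the norm $\sqrt{\gamma_1}\norm\cdot$, and let $W=\Sym(H\otimes H)$ with the norm $\sqrt{\gamma_2}\norm\cdot$. Take $\Sigma=S$. By \eqref{eq:S} and \eqref{eq:rel}, $\Lip(\Sigma)^2\le9\gamma_2/(4\gamma_1)<1$.

Put $u=\Phi\circ g$, so that $S\circ u=\Psi\circ g$. By \eqref{eq:quadD}, $u$ satisfies \eqref{eq:indef} with $L=1$. Let $U$ be the extension given by Proposition \ref{prop:ext}, and put $G=R\circ U$. Then $G$ extends $g$, and \eqref{eq:RS} gives
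\begin{align*}
C_\K^{-2}D_2(G(c),G(c'))^2&\le\gamma_1\norm{U(c)-U(c')}^2-\gamma_2\norm{S(U(c))-S(U(c'))}^2\\
&\le\norm{c-c'}^2 .
\end{align*}

\emph{Extension for $d_1$.} Fix $0<\theta<1$. Let $V=\Sym(H)$ with the norm $\sqrt2\norm\cdot$, let $W=\R$, and take $\Sigma=\sqrt\theta\,\sigma$. By \eqref{eq:pisigma}, $\Lip(\Sigma)\le\sqrt\theta<1$.

Put $u(c)=g(c)g(c)^*$. Since $\big|\norm x^2-\norm y^2\big|=|\operatorname{tr}(xx^*-yy^*)|\le d_1(x,y)$, identity \eqref{eq:quadd} gives
\[
2\norm{xx^*-yy^*}^2-\theta(\norm x^2-\norm y^2)^2\le(2-\theta)\,d_1(x,y)^2 .
\]
So $u$ satisfies \eqref{eq:indef} with $L^2=2-\theta$. Let $U_\theta$ be the extension given by Proposition \ref{prop:ext}. By \eqref{eq:pisigma},
\begin{align*}
\norm{\pi(U_\theta(c))-\pi(U_\theta(c'))}_1^2&\le2\norm{U_\theta(c)-U_\theta(c')}^2-\theta\,|\sigma(U_\theta(c))-\sigma(U_\theta(c'))|^2\\
&\le(2-\theta)\norm{c-c'}^2 .
\end{align*}
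The maps $\pi\circ U_\theta$ agree with $u$ on $M$ and are uniformly Lipschitz. They take values in the closed set $\{xx^*:x\in H\}$, which under the nuclear norm is isometric to $(\hH,d_1)$. By the Arzel\`a--Ascoli theorem they converge locally uniformly along some sequence $\theta\to1$. The limit is a $1$-Lipschitz extension of $g$.

\emph{Extension for $d_q$.} By \eqref{eq:compare}, $g$ is $2^{1-1/q}$-Lipschitz for $d_1$. Extend it with this constant, and use $d_q\le d_1$.

\emph{Lower bounds for $D_2$.} In the real case, take the frame of Example \ref{ex:simplex} and let $g=\alpha^{-1}$ on $\alpha(\hH)$. Then $\Lip(g)\le\sqrt2$, while every extension has constant at least $\sqrt6$. The complex case is Example \ref{ex:eight}.

\emph{Lower bound for $d_q$.} Let $M$ be the unit sphere of $\R^\ell$ and let $g(v)=x_v$. The operator $x_vx_v^*-x_{v'}x_{v'}^*$ has eigenvalues $\pm\frac12\norm{v-v'}$, so $\Lip(g)=2^{1/q-1}$. By (B), every continuous extension $G$ vanishes at some point of the unit ball. That point is within distance $1$ of some $v\in M$, and $d_q(x_v,0)=1$. Hence $\Lip(G)\ge1=2^{1-1/q}\Lip(g)$.
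\QED

\pf{Theorem \ref{thm:main}}
\emph{Parts 1 and 2.} Apply Theorem \ref{thm:ext} to $\alpha^{-1}:\alpha(\hH)\to(\hH,D_2)$ and to $\beta^{-1}:\beta(\hH)\to(\hH,d_1)$. By \eqref{eq:A0}, their Lipschitz constants are exactly $1/\sqrt{A_0}$ and $1/\sqrt{a_0}$. Every left inverse of $\beta$ extends $\beta^{-1}$, which gives the optimality of $\psi$. The bounds for general $p,q$ follow from \eqref{eq:compare} and $\norm c\le\max(1,m^{1/2-1/p})\norm c_p$.

\emph{Part 4, and part 3 for $n=2$.} These follow from Example \ref{ex:simplex}, because
\[
\sqrt6\cdot\sqrt{1/2}=\sqrt3,\qquad(1+\sqrt3)\big(2-2\sqrt{2/3}\big)^{1/2}=1.6551\ldots
\]

\emph{Part 3 for $n\ge3$.} We build a frame for $\R^n=\R^2\oplus\R^{n-2}$ that restricts on $\R^2$ to copies of the Mercedes--Benz frame $f_1,f_2,f_3$, and has almost the same lower bound.

For real numbers, $\big||a|-|a'|\big|=\min(|a-a'|,|a+a'|)$. Apply this to the frame coefficients of $x$ and $y$, and use $\norm{x\pm y}\ge D_2(x,y)$. As in \cite{BW15}, it follows that every real frame $\mathcal F$ satisfies
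\begin{equation}\label{eq:BW}
A_0\ge\min_{\norm u=\norm v=1}\ \sum_{f\in\mathcal F}\min\big(\ip uf^2,\ip vf^2\big).
\end{equation}
For the Mercedes--Benz frame the sum in \eqref{eq:BW} is always at least $\frac12$. Indeed, one of $u,v$ attains two of the three minima, and any two of the $f_k$ form a frame with lower bound $\frac12$.

Fix $N>2n$ and $0<\delta<\frac15$. Choose unit vectors $w_1,\dots,w_N\in\R^{n-2}$ such that any $n-2$ of them form a basis. By compactness there is $\varepsilon_0\in(0,1]$ with this property: for each $z\in\R^{n-2}$, the inequality $|\ip z{w_j}|\ge\varepsilon_0\norm z$ fails for at most $n-3$ indices $j$. Put $L=2/(\varepsilon_0\delta)$ and
\[
f_{kj}=(f_k,L^jw_j),\qquad\mathcal F=\{N^{-1/2}f_{kj}:\ 1\le k\le3,\ 1\le j\le N\}.
\]

Let $u=(u',z)$ be a unit vector, and write $u'=\norm{u'}\,\bar u$ with $\bar u$ a unit vector of $\R^2$. At most one index $j$ satisfies $\delta<L^j\norm z<L\delta$. So for all but at most $n-2$ indices $j$, one of the following holds.
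\begin{itemize}
\item $L^j|\ip z{w_j}|\ge\varepsilon_0L\delta=2$. Then $|\ip u{f_{kj}}|\ge1$ for all $k$.
\item $L^j\norm z\le\delta$. Then $\norm{u'}\ge1-\delta$, and $|\ip u{f_{kj}}|\ge(1-\delta)|\ip{\bar u}{f_k}|-\delta$ for all $k$.
\end{itemize}
In both cases $|\ip u{f_{kj}}|\ge|\ip{\bar u}{f_k}|-2\delta$ for $k=1,2,3$.

Given two unit vectors $u$ and $v$, at least $N-2n+4$ indices $j$ have this property for both. For each such $j$, the triangle inequality in $\R^3$ gives
\[
\Big(\sum_{k=1}^3\min\big(\ip u{f_{kj}}^2,\ip v{f_{kj}}^2\big)\Big)^{1/2}\ge\frac1{\sqrt2}-2\sqrt3\,\delta>0 .
\]
By \eqref{eq:BW}, $\mathcal F$ is phase retrievable, with
\[
A_0\ge\Big(1-\frac{2n-4}N\Big)\Big(\frac1{\sqrt2}-2\sqrt3\,\delta\Big)^2 .
\]
The right side tends to $\frac12$ as $N\to\infty$ and $\delta\to0$.

Now let $\alpha_0$ be the analysis map of $f_1,f_2,f_3$. Let $J:\R^3\to\R^{3N}$ be the isometry $Jc=N^{-1/2}(c,\dots,c)$, and let $P$ be the orthogonal projection of $\R^n$ onto $\R^2$. For $x\in\R^2$ we have $\alpha(x,0)=J\alpha_0(x)$. If $\omega$ is any left inverse of $\alpha$, then $P\circ\omega\circ J$ is a left inverse of $\alpha_0$, and its Lipschitz constant is at most that of $\omega$. Example \ref{ex:simplex} gives $\Lip(\omega)_{2,2}\ge\sqrt6$. Hence $\sqrt{A_0}\,\Lip(\omega)_{2,2}\ge\sqrt3-\varepsilon$ once $N$ is large and $\delta$ is small.
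\QED

\end{document}
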